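\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{quest}{Question}
\newtheorem*{thmLower}{Theorem \ref{thm:lower}}
\newtheorem*{thmOdd}{Theorem \ref{thm:odd}}
\newtheorem*{thmOS}{Theorem \ref{thm:OS}}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{\bf Odd Khovanov Homology and Virtual Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khovanov homology extends from classical links to virtual links with arbitrary coefficients. In this paper, we show that odd Khovanov homology does not. Over the integers, or over a field of characteristic other than two, no homology theory for virtual links that is computed by a cube of resolutions can agree with odd Khovanov homology on classical links. No assumption is made about the form of the maps in the cube. The obstruction comes from a seven-crossing diagram of an even virtual link that has the $(3,3)$ torus link as a partial resolution. By a related argument, the Ozsv\'ath--Szab\'o spectral sequence from Khovanov homology to the Heegaard Floer homology of the branched double cover does not extend to virtual links either.
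\end{abstract}

\maketitle

\section{Introduction}

The mod $2$ Khovanov complex of a classical link has two well-known lifts to the integers: Khovanov's original complex \cite{Kho}, and the odd complex of Ozsv\'ath, Rasmussen and Szab\'o \cite{ORS}. Manturov extended the first to virtual links \cite{Man1}, and his theory has since been reformulated and varied in several ways \cite{DKK,BKM,Tub,Rush}. Whether the second can be extended has remained open. In this paper, we show that it cannot, provided the extension is required to be a theory of the same kind, that is, one computed by a cube of resolutions.

A negative answer needs a definition broad enough to cover constructions that nobody has yet tried. We state ours in the grading conventions of the unoriented theory of Baldridge, Kauffman and McCarty \cite{BKM}. They treat the {\em bracket homology} of a diagram as the primary object, and recover a link invariant afterwards by a grading shift that uses no orientation. All partial resolutions of a diagram, oriented or not, are then on the same footing. We call an assignment of bigraded groups to virtual diagrams a {\em skein theory} if every diagram has a complex, filtered by its cube of resolutions, whose faces compute the groups assigned to the partial resolutions (cf.\ Definition~\ref{defn:theory}). This is the chain-level form of the unoriented skein exact sequence. We do not ask for a TQFT, a module structure, locality of the maps, or naturality of any isomorphism. Manturov's theory is a skein theory, and on classical diagrams so is the odd theory.

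\begin{thmOdd}
Let the coefficients be $\BZ$ or a field of characteristic other than two. No skein theory of virtual links agrees with odd Khovanov homology on classical links. The same is true for reduced odd Khovanov homology.
\end{thmOdd}

One might expect the cause to be the single cycle smoothing, which is the difficulty that Manturov had to overcome. It is not. Every diagram in this paper represents an even link in the sense of \cite{BKM}, and none of its resolutions involves a single cycle smoothing. The cause is that a virtual crossing can fill in a loop in the cube of a classical diagram, and so force a sign that classical links leave free. Let $R_3$ be the standard six-crossing diagram of the negative $(3,3)$ torus link. We construct a virtual diagram $D_3$ with one more classical crossing, and prove the following. Here a complex is {\em normal} if it gives the usual answers on diagrams of unlinks with at most two crossings.

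\begin{thmLower}
For every normal skein complex for $D_3$, over any field, the homology of the face $R_3$ has dimension at least $3$ in bidegree $(2,1)$.
\end{thmLower}

Rational Khovanov homology has dimension exactly $3$ in this bidegree (cf.\ \cite{Turner}). The odd theory has dimension at most $2$ there, away from characteristic two, and Theorem~\ref{thm:odd} follows.

In characteristic two the same kind of loop carries a higher differential in place of a sign. Ozsv\'ath and Szab\'o constructed a spectral sequence from the reduced mod $2$ Khovanov homology of a classical link to the Heegaard Floer homology of its branched double cover \cite{OS}. Its first page makes sense for every virtual diagram, and Heegaard Floer homology is among the structures that Manturov singled out as still lacking a virtual version \cite{Man2}.

\begin{thmOS}
The Ozsv\'ath--Szab\'o spectral sequence does not extend to virtual links. That is, there is a based virtual diagram for which no skein complex of Khovanov type induces the Ozsv\'ath--Szab\'o spectral sequence on all of its classical faces.
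\end{thmOS}

Some hypothesis like ours is needed for either theorem. The core construction of \cite{BKM} extends invariants of even links to all virtual links by deleting components. In the same spirit, Manturov's projection \cite{Man2} extends any invariant of classical knots to virtual knots by deleting crossings. Our theorems say that extensions of this sort cannot retain the cube. They leave the following question open.

\begin{quest}\label{quest:les}
Is there an extension of odd Khovanov homology to virtual links that has a skein exact sequence at each crossing, but for which these sequences do not come from a common complex?
\end{quest}

\begin{rem}
The closest earlier work known to us is Bloom's description of odd Khovanov homology by an interlacement graph \cite{Bloom}, and Nikonov's extension of it to principally unimodular {\em bipartite} graph-links \cite{Nik}. Our examples have non-bipartite graphs. Kauffman, Nikonov and Ogasa \cite{KNO} met a related phenomenon, the quasi-ladybug configuration on a torus, in their work on Khovanov homotopy types. The description of the two lowest quantum gradings by independent sets, which we use throughout, is due to Gonz\'alez-Meneses, Manch\'on and Silvero \cite{GMS} and to Cantero Mor\'an and Silvero \cite{CS}. Our definitions are related to the Khovanov--Floer theories of \cite{BHL}. Theorem~\ref{thm:OS} uses Baldwin's computation for the $(3,5)$ torus knot \cite{Bal}.
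\end{rem}

\section{Bracket Homology and Skein Complexes}\label{sec:skein}

We begin by fixing conventions, which follow \cite{BKM}. Let $D$ be an unoriented virtual link diagram. A {\em state} is a subset $s$ of its classical crossings. The crossings in $s$ receive the $B$-smoothing and the others the $A$-smoothing, and $k(s)$ denotes the number of resulting circles. For $s\subseteq t$, let $D[s,t]$ be the diagram obtained by $B$-smoothing the crossings in $s$, $A$-smoothing those outside $t$, and keeping the rest. We call $D[s,t]$ a {\em face} of $D$. A face is {\em classical} if detour moves remove all of its virtual crossings.

Let $V$ be free on two generators, $1$ and $x$, of quantum degrees $1$ and $-1$. Write $[a]$ and $\{b\}$ for shifts in the homological degree $i$ and the quantum degree $j$. The bracket complex of $D$ has underlying module
$$\bigoplus_s V^{\otimes k(s)}[\,|s|\,]\{|s|\}.$$
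Its homology becomes an invariant of unoriented links after the shift
\begin{equation}\label{eq:shift}
[-s_--\tfrac12 m]\,\{s_+-2s_--\tfrac12 m\},
\end{equation}
where $s_\pm$ count the positive and negative self-crossings and $m$ counts the mixed crossings \cite{BKM}. We work with bracket gradings throughout. In particular, $H_{\rm odd}(D)$ denotes the homology of the odd complex of a classical diagram before any shift is applied.

\begin{defn}[Skein Complex]
A {\em skein complex} for $D$ is a module $C=\bigoplus_s C_s$, with one summand for each state, together with a differential $\partial$ such that
$$\partial C_s\subseteq\bigoplus_{t\supseteq s}C_t.$$
For $s\subseteq t$, the subquotient complex $\bigoplus_{s\subseteq r\subseteq t}C_r$ is denoted $C[s,t]$. The complex is {\em bigraded} if each $C_s$ is bigraded and $\partial$ has bidegree $(1,0)$.
\end{defn}

\begin{defn}[Skein Theory]\label{defn:theory}
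A {\em skein theory} assigns a bigraded module $H(D)$ to each virtual diagram, unchanged up to isomorphism by detour moves, so that every $D$ has a bigraded skein complex with
$$H(C[s,t])\cong H(D[s,t])[\,|s|\,]\{|s|\}\qquad\text{for all } s\subseteq t.$$
It {\em agrees with odd Khovanov homology on classical links} if $H(D)\cong H_{\rm odd}(D)$ for every classical diagram $D$. Reduced skein theories are defined in the same way for diagrams with a base point.
\end{defn}

At a single crossing, the definition says that the complex is a mapping cone whose two terms compute the homology of the two smoothings. It asks in addition only that the cones at different crossings live in one complex. We will not even need invariance under the Reidemeister moves.

Over a field, a skein complex can be replaced by a smaller one.

\begin{lem}\label{lem:minimal}
Let $C$ be a skein complex over a field. Then $\bigoplus_s H(C_s)$ carries a differential $d_1+d_2+\cdots$, where $d_r$ has components only from $s$ to $t\supseteq s$ with $|t\setminus s|=r$. Each face of this complex has the same homology as the corresponding face of $C$, and the same spectral sequence for the filtration by $|s|$, from $E_1$ on. If $C$ is bigraded, so is the new complex.
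\end{lem}

\begin{proof}
Choose a deformation retraction of each $C_s$ onto its homology, homogeneous in the bigraded case, and apply the homological perturbation lemma to the part of $\partial$ that changes the state. The component of the transferred differential from $s$ to $t$ is a finite sum over chains of states from $s$ to $t$. The same is true of the transferred homotopy equivalences. Hence the construction is filtered and commutes with passing to a face.
\end{proof}

\begin{defn}
A bigraded skein complex for $D$ over a field is {\em normal} if the following holds. Whenever $D[s,t]$ is a classical face that represents an unlink and has at most two classical crossings, $H(C[s,t])$ is isomorphic to the bracket homology of $D[s,t]$, shifted by $[\,|s|\,]\{|s|\}$.
\end{defn}

The odd and ordinary theories agree on unlinks, so any skein theory that agrees with either one on classical links has normal complexes.

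In a normal complex, $H(C_s)$ lies in homological degree $|s|$. Thus $d_r=0$ for $r\geq2$, and the components of $d_1$ anticommute around each square. Order the crossings and multiply these components by the usual cube signs. We obtain a {\em commuting} family of maps
$$f_{s,t}\colon H(C_s)\longrightarrow H(C_t),\qquad s\subseteq t,$$
that preserve $j$. We usually drop the subscripts on $f$. To keep track of signs, take an exterior generator $\theta_c$ for each crossing $c$, and let $\theta_s$ be the product of the $\theta_c$ for $c\in s$. A cochain is a sum of terms $\theta_s v$ with $v\in H(C_s)$, and
\begin{equation}\label{eq:d}
d(\theta_s v)=\sum_{c\notin s}\theta_c\theta_s\,f_{s,s\cup\{c\}}(v).
\end{equation}

\section{Virtual Links from Chord Diagrams}\label{sec:chords}

All of our examples have an all-$A$ state with one circle, and are best described by chord diagrams.

\subsection{The Diagram of a Set of Chords}
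Start with a round circle in the plane and finitely many chords with distinct endpoints. Draw each chord either inside or outside the circle. Replace each chord by a thin band containing one classical crossing, chosen so that its $A$-smoothing retracts to the circle and its $B$-smoothing performs surgery along the untwisted band. Where two bands meet, make the intersections virtual. The result is a virtual link diagram whose classical crossings are the chords.

An orientation of the circle directs the four edges at each classical crossing alternately in and out. Hence every component passes through classical crossings an even number of times, and the link is even.

Two chords are {\em adjacent} if their endpoints alternate on the circle. This defines the interlacement graph $\Gamma$. Let $\rk(s)$ be the rank over $\BF_2$ of the adjacency matrix of the subgraph induced on $s$. The circuit-nullity formula \cite{CL,Traldi} states that
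\begin{equation}\label{eq:circles}
k(s)=1+|s|-\rk(s).
\end{equation}
The rank is even, so every edge of the cube is a merge or a split.

The states of rank zero are the {\em independent} sets. A state has rank two exactly when it consists of a complete multipartite graph with two or three parts, together with some isolated vertices. Indeed, the rank is two exactly when adjacency is pulled back from the symplectic form on $\BF_2^2$, with at least two of the three nonzero vectors used. In particular, an edge, a path on three vertices, a triangle and an induced four-cycle all have rank two, and so does any of these with isolated vertices added.

\subsection{Torus Links and Their Fillings}
Fix $n\geq3$, and identify the circle with $\mathbb{R}/2n\BZ$. For $c\in\BZ/2n$, let the {\em rim chord} $c$ have endpoints $c\pm\frac23$. It is adjacent to $c-1$ and $c+1$ and to no other rim chord. Draw the even rim chords inside the circle and the odd ones outside. The resulting diagram $R_n$ is classical. It is the closure of the braid $(\sigma_1^{-1}\sigma_2^{-1})^n$, as one sees by drawing the all-$A$ state of that closure.

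For $1\leq k\leq n-2$, add a chord $h_k$ inside the circle with endpoints $\pm(k+\frac12)$. It is adjacent to $k$, $k+1$, $-k$ and $-k-1$, and to nothing else. Call the resulting virtual diagram $D_n$. It has $R_n$ as a classical face, obtained by $A$-smoothing the $h_k$.

For example, $D_3$ has seven classical crossings. With $h=h_1$, its chords are met around the circle in the order
$$1\ \ 0\ \ 2\ \ h\ \ 1\ \ 3\ \ 2\ \ 4\ \ 3\ \ 5\ \ h\ \ 4\ \ 0\ \ 5.$$

Let $h_0$ and $h_{n-1}$ denote the rim chords $0$ and $n$. If we draw the rim cycle of $\Gamma$ as the boundary of a disk, the remaining vertices subdivide the disk into the triangles
$$(h_k,\,k,\,k+1),\qquad (h_k,\,-k-1,\,-k),\qquad 1\leq k\leq n-2,$$
and the quadrilaterals
$$(h_{k-1},\,k,\,h_k,\,-k),\qquad 1\leq k\leq n-1.$$
Opposite vertices of these quadrilaterals are not adjacent. Thus we have:

\begin{lem}\label{lem:filling}
In the interlacement graph of $D_n$, the rim cycle is the sum of $2(n-2)$ oriented triangles and $n-1$ oriented induced four-cycles.
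\end{lem}

The interlacement graph of a classical diagram of this kind is bipartite, so the triangles are a purely virtual phenomenon.

\section{A Lower Bound for the $(3,3)$ Torus Link}\label{sec:lower}

Throughout this section, $C$ is a normal skein complex for $D_3$ over a field $\BF$, and $F(s)$ is the part of $H(C_s)$ in quantum degree $j=1$. By Equation~\eqref{eq:circles},
$$\dim F(s)=\begin{cases}|s|+1&\text{if $s$ is independent,}\\ 1&\text{if }\rk(s)=2,\\ 0&\text{otherwise.}\end{cases}$$

\subsection{The Holonomy of the Rim}
We first extract what normality says about single edges of the cube.

\begin{lem}\label{lem:edges}
The maps $f$ have the following properties.
\begin{enumerate}
\item $F(\emptyset)\to F(\{a\})$ is injective.
\item If $a$ and $b$ are adjacent, then $F(\{a\})\to F(\{a,b\})$ is surjective.
\item If $s\subseteq t$ both have rank two, then $F(s)\to F(t)$ is an isomorphism.
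\end{enumerate}
\end{lem}

\begin{proof}
A face with one classical crossing is a merge or a split. After detour moves it is therefore an unlink with one kink. If its two states have $k$ and $k+1$ circles, its homology has dimension $2^k$. The corresponding edge map runs between spaces of dimensions $2^k$ and $2^{k+1}$, so it has maximal rank. Hence splits are injective and merges are surjective, in each quantum degree. This gives (1) and (2).

In (3), every state between $s$ and $t$ has rank two. So $f_{s,t}$ is a composite of splits between one-dimensional spaces.
\end{proof}

Let $b$ and $b'$ be distinct neighbors of a vertex $a$. The state $\{a,b,b'\}$ is a path or a triangle, so it has rank two. By Lemma~\ref{lem:edges}, the surjections from $F(\{a\})$ to $F(\{a,b\})$ and to $F(\{a,b'\})$ have the same kernel. Let $Q(a)$ be the quotient of $F(\{a\})$ by this common kernel. It is a line, and each edge $ab$ of $\Gamma$ gives isomorphisms
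$$Q(a)\xrightarrow{\ \cong\ }F(\{a,b\})\xleftarrow{\ \cong\ }Q(b).$$
This is a rank one local system on $\Gamma$, whose holonomy is a homomorphism $H_1(\Gamma;\BZ)\to\BF^\times$.

Suppose that the vertices of a cycle form a state $t$ of rank two. Then all of the lines along the cycle map isomorphically to $F(t)$, compatibly with one another, and so the cycle has trivial holonomy. This applies to triangles and to induced four-cycles. By Lemma~\ref{lem:filling}, the rim has trivial holonomy as well.

Choose a nonzero parallel section along the rim, and let $y_c$ be its value on the edge $\{c,c+1\}$. Both $y_{c-1}$ and $y_c$ are images of the same element of $Q(c)$, which proves:

\begin{lem}\label{lem:holonomy}
There are nonzero elements $y_c\in F(\{c,c+1\})$, for $c\in\BZ/6$, such that $y_{c-1}$ and $y_c$ have the same image in $F(\{c-1,c,c+1\})$.
\end{lem}

This lemma is the only use we make of the seventh crossing.

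\subsection{Counting Cocycles}
We now restrict to the face $R_3$. Its three-element states are of three kinds:
\begin{itemize}
\item the two independent sets $\{c,c+2,c+4\}$,
\item the six paths $\{c-1,c,c+1\}$, and
\item the twelve sets $\{c,c+1,c+3\}$ and $\{c-1,c,c+3\}$, each an edge together with an isolated vertex.
\end{itemize}

\begin{thm}\label{thm:lower}
For every normal skein complex for $D_3$, over any field, the homology of the face $R_3$ has dimension at least $3$ in bidegree $(2,1)$.
\end{thm}

\begin{proof}
Put
$$\eta=\sum_{c\in\BZ/6}(-1)^c\,\theta_c\theta_{c+1}\,y_c,\qquad X=\BF\eta\ \oplus\ \bigoplus_{c=0}^{2}\theta_c\theta_{c+3}\,F(\{c,c+3\}).$$
Then $X$ is a space of $2$-cochains of dimension $1+9=10$. We show that it contains at least four dimensions of cocycles and at most one dimension of coboundaries.

Let $\xi\in X$. An independent triple contains neither an edge nor a pair $\{c,c+3\}$, so $d\xi$ vanishes on it. A path contains no pair $\{c,c+3\}$, so only $\eta$ can contribute there. By Equation~\eqref{eq:d}, the component of $d\eta$ on $\{c-1,c,c+1\}$ is
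$$(-1)^c\,\theta_{c-1}\theta_c\theta_{c+1}\,\bigl(f(y_c)-f(y_{c-1})\bigr),$$
which is zero by Lemma~\ref{lem:holonomy}.

Now impose the six linear conditions that $d\xi$ vanish on the states $\{c,c+1,c+3\}$. Consider the state $t=\{c-1,c,c+1,c+3\}$, a path together with an isolated vertex. We know that $d\xi$ vanishes on three of its four three-element subsets, the exception being $\{c-1,c,c+3\}$. This subset and $t$ both have rank two. The component of $d^2\xi=0$ on $t$, together with Lemma~\ref{lem:edges}(3), shows that $d\xi$ vanishes on the fourth subset too. Hence $\xi$ is a cocycle, and the cocycles in $X$ have dimension at least $10-6=4$.

Next, suppose that $v=\sum_c\theta_cv_c$ has $dv\in X$. Then $dv$ vanishes on each pair $\{c,c+2\}$. So $\theta_cv_c+\theta_{c+2}v_{c+2}$ is a cocycle of the face $[\emptyset,\{c,c+2\}]$. That face is an unknot with two negative kinks. Its bracket homology is $V[2]\{4\}$, which is zero in degree $j=1$. By normality, $v_c$ and $v_{c+2}$ are the images of a single element of $F(\emptyset)$. By Lemma~\ref{lem:edges}(1), this element depends only on the parity of $c$.

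The space of such $v$ therefore has dimension at most $2$. It contains the line $d(F(\emptyset))$, which $d$ kills. Hence the coboundaries in $X$ have dimension at most $1$, and the homology has dimension at least $4-1=3$.
\end{proof}

For $R_3$ we have $s_\pm=0$ and $m=6$. After the shift \eqref{eq:shift}, the theorem is a statement about bidegree $(-1,-2)$ of the unoriented homology of the negative $(3,3)$ torus link.

\section{Odd Khovanov Homology of the $(3,3)$ Torus Link}\label{sec:odd}

In this section, we show that the odd complex of $R_3$ violates the bound of Theorem~\ref{thm:lower}. We give the computation in full, since it shows that the holonomy of the rim in the odd theory is $-1$.

Recall the construction of \cite{ORS}. To a state $s$ it assigns the exterior algebra on the circles of $s$, with $\Lambda^p$ in quantum degree $|s|+k(s)-2p$. A merge identifies two generators. A split sends $\omega$ to $(x'-x'')\wedge\widetilde\omega$, where $x'$ and $x''$ are the two new circles and $\widetilde\omega$ is any lift of $\omega$. These maps are multiplied by signs so that every square anticommutes. As in Section~\ref{sec:skein}, we adjust the signs so that every square commutes instead. We will not need to know anything more about them.

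Let $F$ be the part of this cube for $R_3$ in degree $j=1$, over a field of characteristic other than two. An independent state $s$ has one small circle $x_c$ for each $c\in s$, and one further circle $x_\infty$. Put $e_c=x_c-x_\infty$. Between independent states, adding the chord $c$ to $s$ acts by
$$\omega\longmapsto\varepsilon(s,c)\,e_c\wedge\omega,\qquad \varepsilon(s,c)=\pm1.$$
After changing signs at the one-element states, we may assume that $\varepsilon(\emptyset,c)=1$ for all $c$. Let
$$g=1\in F(\emptyset),\qquad u_c=x_\infty\in F(\{c\}).$$
For independent $s$ we have $F(s)=\Lambda^{|s|}$, and the images of $g$ and of the $u_c$ for $c\in s$ form a basis of it.

\begin{lem}\label{lem:oddfacts}
The odd cube has the following properties.
\begin{enumerate}
\item The image of $u_c$ generates $F(\{c,c\pm1\})$.
\item If $a$ and $b$ are adjacent, then $F(\emptyset)\to F(\{a,b\})$ is zero. If $c$ is a third chord, adjacent to neither, then $F(\{c\})\to F(\{a,b,c\})$ is zero.
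\item The images of $u_{c-1}$ and $u_{c+1}$ in $F(\{c-1,c,c+1\})$ are nonzero, and are negatives of each other.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the map is a merge, and it sends $x_\infty$ to plus or minus the generator. In (2), the chord $a$ multiplies by $\pm e_a$. The chord $b$ then rejoins the two circles that $a$ produced, and so sends $e_a$ to zero.

For (3), write $a=c-1$ and $b=c+1$. Applying the commuting square on $\{a,b\}$ to $g$ gives
$$\varepsilon(\{a\},b)\,e_b\wedge e_a=\varepsilon(\{b\},a)\,e_a\wedge e_b,$$
so these two signs are opposite. Call the first one $\varepsilon$. The images of $u_a$ and $u_b$ in $F(\{a,b\})$ are then $\varepsilon\,e_b\wedge x_\infty$ and $-\varepsilon\,e_a\wedge x_\infty$. The chord $c$ joins the small circle of $a$ to the small circle of $b$, so it identifies $e_a$ with $e_b$.
\end{proof}

\begin{prop}\label{prop:odd}
Over a field of characteristic other than two, $\dim H^{2,1}_{\rm odd}(R_3)\leq2$.
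\end{prop}

\begin{proof}
Let $F'\subseteq F$ be the subcomplex spanned by the images of $g$, and let $F''=F/F'$. By Lemma~\ref{lem:oddfacts}(2), $F'$ is supported on the independent states. It is the augmented cochain complex of the simplicial complex of independent sets of a hexagon. That simplicial complex consists of two solid triangles joined by three edges, and is homotopy equivalent to $S^1\vee S^1$. Hence $\dim H^2(F')=2$, and it suffices to prove that $H^2(F'')=0$.

For independent $s$, the space $F''(s)$ has as a basis the images of the $u_c$ for $c\in s$. We denote these images by $u_c$ as well. Let $\xi$ be a $2$-cocycle of $F''$. By subtracting multiples of the coboundaries $d(\theta_cu_c)$, we may assume for every $c$ that the coefficient of $u_c$ on the state $\{c,c+2\}$ is zero. The coefficient of $u_c$ in the equation $d\xi=0$ on $\{c,c+2,c+4\}$ then shows that the coefficient of $u_c$ on $\{c,c+4\}$ is zero. Thus $\xi$ vanishes on all of the pairs $\{c,c+2\}$.

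Write $\theta_c\theta_{c+1}z_c$ for the component of $\xi$ on the edge $\{c,c+1\}$. On the path $\{c-1,c,c+1\}$, the equation $d\xi=0$ reads
\begin{equation}\label{eq:path}
f(z_{c-1})+f(z_c)=0.
\end{equation}
For odd $c$, Equation~\eqref{eq:path} and Lemma~\ref{lem:oddfacts}(1) give a scalar $\beta_c$ with $z_c=\beta_cf(u_c)$ and $z_{c-1}=-\beta_cf(u_c)$. For even $c$, Equation~\eqref{eq:path} then becomes
$$\beta_{c-1}f(u_{c-1})-\beta_{c+1}f(u_{c+1})=0,$$
so $\beta_{c+1}=-\beta_{c-1}$ by Lemma~\ref{lem:oddfacts}(3). Going around the hexagon gives $\beta_1=-\beta_3=\beta_5=-\beta_1$. Since $2\neq0$, every $z_c$ is zero.

Thus $\xi$ is supported on the pairs $\{c,c+3\}$. The map from $F''(\{c,c+3\})$ to $F''(\{c,c+1,c+3\})$ kills $u_{c+3}$, by Lemma~\ref{lem:oddfacts}(2). It does not kill $u_c$, since on that element it factors as a nonzero merge followed by a split. So the equation $d\xi=0$ on $\{c,c+1,c+3\}$ shows that the coefficient of $u_c$ on $\{c,c+3\}$ is zero. This holds for all $c$, and hence $\xi=0$.
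\end{proof}

We can now prove the main result.

\begin{thm}\label{thm:odd}
Let the coefficients be $\BZ$ or a field of characteristic other than two. No skein theory of virtual links agrees with odd Khovanov homology on classical links. The same is true for reduced odd Khovanov homology.
\end{thm}

\begin{proof}
Suppose there is such a theory over a field, and let $C$ be its skein complex for $D_3$. Then $C$ is normal, and the homology of its face $R_3$ is $H_{\rm odd}(R_3)$. This contradicts Theorem~\ref{thm:lower} and Proposition~\ref{prop:odd}. A theory over $\BZ$ gives one over $\mathbb{Q}$ by tensoring, so the integral case follows.

For the reduced theory, choose a base point on $D_3$ and let $C$ be a reduced skein complex. The odd Khovanov homology of a classical link is isomorphic to its reduced odd Khovanov homology tensored with $V$ \cite{ORS}. So every classical face of $C\otimes V$ has the unreduced odd homology, and the same contradiction results.
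\end{proof}

\begin{rem}
The theorem also applies to refinements of the odd theory. For instance, the odd Khovanov homotopy type of \cite{SSS} has no extension to virtual links whose cellular cochain complexes form a skein theory.
\end{rem}

\section{The Ozsv\'ath--Szab\'o Spectral Sequence}\label{sec:OS}

In this section, all coefficients are in $\BF_2$, diagrams have base points, and skein complexes need not be graded. The reduced mod $2$ Khovanov cube is defined for every virtual diagram \cite{Man1,BKM}. At a state $s$, it has the subspace of $V^{\otimes k(s)}$ in which the based circle is labeled $x$, with the quantum degree raised by one.

\begin{defn}
A skein complex for $D$ is {\em of Khovanov type} if the cube formed by the spaces $H(C_s)$ and the maps $d_1$ is isomorphic to the reduced Khovanov cube of $D$.
\end{defn}

Each face of such a complex has a spectral sequence whose $E_2$ page is the reduced Khovanov homology of that face. For a classical diagram, the link surgeries complex of \cite{OS} is a skein complex of Khovanov type. We use the following computation of Baldwin \cite{Bal}. The reduced mod $2$ Khovanov homology of the positive $(3,5)$ torus knot has Poincar\'e polynomial
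\begin{equation}\label{eq:T35}
q^8+t^2q^{12}+t^3q^{14}+t^4q^{14}+t^5q^{18}+t^6q^{18}+t^7q^{20},
\end{equation}
and in the Ozsv\'ath--Szab\'o spectral sequence, $d_2$ carries the class in homological degree $5$ to the class in homological degree $7$. We will show that virtual crossings force this differential to vanish.

\subsection{A Cocycle from the Second Differential}
Let $D$ be the diagram of a set of chords, as in Section~\ref{sec:chords}, and let $C$ be a skein complex for $D$ of Khovanov type. Let $G$ and $F$ be the parts of the reduced Khovanov cube in quantum degrees $0$ and $2$. By Equation~\eqref{eq:circles}:
\begin{itemize}
\item $G(s)=\BF_2$ if $s$ is independent, and $G(s)=0$ otherwise.
\item $F(t)=\BF_2$ if $\rk(t)=2$, and $F(t)=0$ if $\rk(t)>2$ or $t=\emptyset$.
\end{itemize}
The maps of $G$ between independent states are the identity, and so are the maps of $F$ between states of rank two.

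Consider the complex
$$K^p=\bigoplus_{s\subseteq t,\ |t\setminus s|=p}\Hom(G(s),F(t)),\qquad \delta\phi=d_1\phi+\phi d_1.$$
Let $\varphi\in K^2$ be the component from $G$ to $F$ of the map $d_2$ of Lemma~\ref{lem:minimal}. Since $d_1d_2+d_2d_1=0$ and $d_1$ preserves the quantum degree, $\varphi$ is a cocycle. The map it induces on $d_1$-homology is the component of the second differential of the spectral sequence from degree $0$ to degree $2$. If $\varphi$ is a coboundary, then this component vanishes.

The complex $K$ has a small model. Call a state $t$ {\em full} if it has rank two and no isolated vertices, so that it is complete multipartite with two or three parts. Let $M(t)$ be the space of formal sums of an even number of parts of $t$. An inclusion of full states sends each part into a part, and so induces a map between these spaces. Set
$$M^p=\bigoplus_{t\text{ full},\ |t|=p+1}M(t),$$
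with differential the sum of the maps induced by adding one vertex.

\begin{lem}\label{lem:model}
There is an isomorphism $H^*(K)\cong H^*(M)$ that commutes with restriction to any subset of the chords.
\end{lem}

\begin{proof}
Filter $K$ by $|t|$. The summand of the associated graded complex for a fixed $t$ has differential $\phi\mapsto\phi d_1$. It is $F(t)$ tensored with the augmented chain complex of $\Ind(t)$, the simplicial complex of independent subsets of $t$.

If $t$ has an isolated vertex, then $\Ind(t)$ is a cone, and the summand is acyclic. The only other states with $F(t)\neq0$ are the full ones. For these, $\Ind(t)$ is a disjoint union of simplices, one for each part. Its reduced homology is $M(t)$, carried by the subsets $s$ with $|s|=1$, and so it lies in degree $p=|t|-1$.

The first page of the spectral sequence of this filtration is therefore $M$. On this page the degree determines the filtration level, so there are no further differentials and no extensions. Restriction to a subset of the chords is a filtered chain map, which gives the last claim.
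\end{proof}

Let $z\in M^2$ be a cocycle that represents $[\varphi]$. If $x$ and $y$ are distinct neighbors of $b$, then $\{b,x,y\}$ is full and $\{b\}$ is one of its parts. Let $z_b(x,y)\in\BF_2$ be the coefficient of this part in the value of $z$ on $\{b,x,y\}$. These numbers satisfy three relations.
\begin{enumerate}
\item[(T)] If $a,b,c$ form a triangle, then $z_a(b,c)+z_b(a,c)+z_c(a,b)=0$.
\item[(Q)] If $(a,b,c,d)$ is an induced four-cycle, then $z_a(d,b)+z_b(a,c)+z_c(b,d)+z_d(c,a)=0$.
\item[(L)] If $x,y,w$ are neighbors of $b$ that span no edges, or exactly two edges, then $z_b(x,y)+z_b(y,w)+z_b(x,w)=0$.
\end{enumerate}
Relation (T) holds because an element of $M(t)$ involves an even number of parts. Relation (Q) is the cocycle condition on the four-cycle. Relation (L) is the coefficient of the part $\{b\}$ in the cocycle condition on the full state $\{b,x,y,w\}$.

For a cycle $\gamma=(a_1,\dots,a_r)$ in $\Gamma$, define its {\em holonomy} by
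$$z(\gamma)=\sum_{i\in\BZ/r} z_{a_i}(a_{i-1},a_{i+1}).$$
Relations (T) and (Q) say that triangles and induced four-cycles have holonomy zero.

For the rim chords alone, $M^1$ is spanned by the edges of the rim, $M^2$ by its paths on three vertices, and $M^3=0$. The differential sends an edge to the sum of the two paths that contain it, so its image consists of the sums of an even number of paths. Together with Lemma~\ref{lem:model}, this proves:

\begin{lem}\label{lem:rim}
Suppose that $D$ is obtained from $R_n$ by adding chords, and that the rim has holonomy zero. Then, in the spectral sequence of the face $R_n$, the second differential has no component from quantum degree $0$ to quantum degree $2$.
\end{lem}

\subsection{Making the Holonomy Additive}
Unlike the holonomy of Section~\ref{sec:lower}, $z(\gamma)$ need not be additive in $\gamma$, because (L) fails in general when $x,y,w$ span an odd number of edges. We repair this by adding more chords to $D_5$, in three steps. New chords are drawn inside the circle, with generic endpoints.\\

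\noindent{\bf Step 1.} For each adjacent pair $a,b$ of chords of $D_5$, add three copies of $a$, rotated through three distinct small angles. These copies, together with $a$ and $b$, are pairwise adjacent. Let $\Omega$ be the set of all chords present after this step.\\

\noindent{\bf Step 2.} Fix $b\in\Omega$. A chord adjacent to $b$ has one endpoint on each side of $b$. Record their positions $(\ell,r)$, both measured from the same end of $b$. Write $x\prec y$ if $\ell_x<\ell_y$ and $r_x>r_y$. Two neighbors of $b$ are adjacent exactly when $x\prec y$ or $y\prec x$.

Call two adjacent pairs of neighbors of $b$ {\em linked} if they have the form $\{x,y\}$ and $\{x',y\}$, with $x$ and $x'$ not adjacent. This is the forcing relation of Gallai \cite{Gal}. We claim that, after finitely many chords are added, any two adjacent pairs of neighbors of $b$ in $\Omega$ are joined by a chain of linked pairs.

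Suppose first that $x\prec y$ and $x'\prec y$. Add a chord $x''$ with
$$\ell_{x''}<\min(\ell_x,\ell_{x'}),\qquad r_y<r_{x''}<\min(r_x,r_{x'}).$$
It is adjacent to $y$, and to neither $x$ nor $x'$. So $\{x'',y\}$ is linked to both $\{x,y\}$ and $\{x',y\}$. Symmetrically, one new chord joins $\{x,y\}$ to $\{x,y'\}$ when $x\prec y$ and $x\prec y'$. In general, given $x\prec y$ and $x'\prec y'$, add a chord $y^*$ with $x\prec y^*$ and $x'\prec y^*$. Then apply the two special cases along the sequence
$$\{x,y\},\quad\{x,y^*\},\quad\{x',y^*\},\quad\{x',y'\}.$$
This proves the claim. Add these chords for every $b\in\Omega$.\\

\noindent{\bf Step 3.} For each $b\in\Omega$, add a chord $v_b$ around one endpoint of $b$, so short that it is adjacent to $b$ and to nothing else.\\

Call the resulting virtual diagram $D^+$. It has finitely many crossings, and it has $R_5$ as a classical face. Give it any base point.

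\begin{prop}\label{prop:plus}
For every skein complex of Khovanov type for $D^+$, the rim has holonomy zero.
\end{prop}

\begin{proof}
Let $b\in\Omega$. For distinct neighbors $x,y$ of $b$ other than $v_b$, put
$$p_b(x)=z_b(x,v_b),\qquad \kappa_b(x,y)=z_b(x,y)+p_b(x)+p_b(y).$$
If $x$ and $y$ are not adjacent, then (L) applied to $x,y,v_b$ gives $\kappa_b(x,y)=0$. If $\{x,y\}$ and $\{x',y\}$ are linked, then (L) applied to $x,y,x'$ now gives $\kappa_b(x,y)=\kappa_b(x',y)$. By Step 2, $\kappa_b(x,y)$ takes a single value $\kappa_b$ on all adjacent pairs of neighbors of $b$ in $\Omega$.

Define a $1$-cochain $\psi$ on the interlacement graph of $\Omega$ by $\psi(ab)=p_a(b)+p_b(a)$. For a cycle $\gamma=(a_1,\dots,a_r)$ in this graph, the definitions give
$$z(\gamma)=\psi(\gamma)+\sum_{i\in\BZ/r}\kappa_{a_i}(a_{i-1},a_{i+1}).$$
Hence $z(\gamma)=\psi(\gamma)$ for every induced cycle of length at least four. By (Q), $\psi$ vanishes on induced four-cycles. By (T), its value on a triangle $(a,b,c)$ is $\kappa_a+\kappa_b+\kappa_c$.

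If $a,b,c,d\in\Omega$ are pairwise adjacent, then the four triangles they span sum to zero as a mod $2$ cycle. Evaluating $\psi$ on this sum gives
$$\kappa_a+\kappa_b+\kappa_c+\kappa_d=0.$$
Now let $a,b$ be adjacent chords of $D_5$, and let $a',a'',a'''$ be the copies added for this pair in Step 1. Both $\kappa_a$ and $\kappa_b$ equal $\kappa_{a'}+\kappa_{a''}+\kappa_{a'''}$. The interlacement graph of $D_5$ is connected, so $\kappa_a$ has the same value $\kappa$ for all chords $a$ of $D_5$. Thus $\psi$ takes the value $\kappa$ on every triangle of $D_5$.

By Lemma~\ref{lem:filling}, the rim is a sum of six triangles and four induced four-cycles. It is itself an induced cycle, so its holonomy is $6\kappa=0$.
\end{proof}

We now have what is needed for the second theorem.

\begin{thm}\label{thm:OS}
The Ozsv\'ath--Szab\'o spectral sequence does not extend to virtual links. That is, there is a based virtual diagram for which no skein complex of Khovanov type induces the Ozsv\'ath--Szab\'o spectral sequence on all of its classical faces.
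\end{thm}

\begin{proof}
Take the diagram obtained from $D^+$ by switching all of its classical crossings. It has the positive $(3,5)$ torus knot as a classical face. Suppose that it has a skein complex of Khovanov type whose spectral sequence on this face is isomorphic, from $E_2$ on and preserving the homological grading, to that of Ozsv\'ath and Szab\'o.

The dual complex, with each state replaced by its complement, is a skein complex of Khovanov type for $D^+$. Its spectral sequence on $R_5$ is the dual spectral sequence. A class $t^aq^b$ in \eqref{eq:T35} is dual to a class of $R_5$ in bracket bidegree $(10-a,\,20-b)$. By Baldwin's computation, the second differential for $R_5$ therefore carries the class in bidegree $(3,0)$ to the class in bidegree $(5,2)$. This contradicts Proposition~\ref{prop:plus} and Lemma~\ref{lem:rim}.
\end{proof}

\begin{rem}
Duality shows that the obstruction holds for both mirror images of the torus knot, so it does not depend on orientation conventions for the branched cover. The proof uses nothing about Floer homology beyond one nonzero differential. It applies equally to any other spectral sequence from reduced mod $2$ Khovanov homology that has this differential.
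\end{rem}

\section{Future Aims}

This paper has used virtual crossings to constrain homology theories of classical links. We close with three directions for further work.

\begin{enumerate}
\item Both proofs use that all faces of the cube belong to one complex. They do not answer Question~\ref{quest:les}. A negative answer would require an obstruction that is visible in exact sequences alone.

\item The proof of Theorem~\ref{thm:lower} assumes only the homology of unlinks, and it produces a bound that ordinary Khovanov homology attains. This suggests asking whether, away from characteristic two, every Reidemeister invariant skein theory with the usual values on unlinks agrees with Manturov's theory on even links. If so, virtual links would characterize Khovanov's theory among cube categorifications of the Jones polynomial.

\item Our definition of a skein theory does not cover theories for links in a fixed thickened surface, in which a resolution remembers the homotopy classes of its circles. It would be interesting to know which surfaces carry an odd theory of that kind.
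\end{enumerate}

\end{document}
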